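\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Shell models of turbulence with invariant Gibbs measure:
the sharp range of well posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous GOY and SABRA models, driven by the noise that preserves
the Gibbs measure of the energy. A global solution in $H^{-\alpha}$,
$0<\alpha<1$, was known for almost every initial datum. We prove global well
posedness for every datum in $H^{-\alpha}$, $0<\alpha\le1$, and exponential
convergence to the Gibbs measure in relative entropy. The range is sharp: for
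every $\alpha>1$, a dense set of data has a continuum of global strong solutions
with mutually singular laws. This holds for every viscosity and every shell
ratio, provided the leading interaction coefficient is not zero. For large shell
ratio, uniqueness fails for $\alpha>1$ also from almost every Gibbs datum.
\end{abstract}

\section{Introduction}
An invariant measure can replace an a priori estimate. In hydrodynamics this
gives global solutions of infinite energy for almost every initial velocity with
respect to a Gibbs measure \cite{ac,dpd}. The method gives no information on a
prescribed datum, and it does not locate the limit of well posedness. For the 2D
Navier--Stokes equations with space-time white noise, global existence without
the invariant measure was obtained only much later, by M.~Hairer and T.~Rosati
\cite{hr}.

We study these questions for the shell models
\begin{equation}\label{equ}
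 du_n+[\nu k_n^2u_n+B_n(u)]\,dt=\sqrt2\,k_n\,dw_n,\qquad n\ge1 .
\end{equation}
Here $u_n\in\mathbb C$, $u_n=0$ for $n\le0$, $\nu>0$, $k_n=k_0\lambda^n$ with
$\lambda>1$, and the $w_n$ are independent standard planar Brownian motions. The
nonlinearity is
\[
 B_n(u)=i(ak_{n+1}\bar u_{n+1}\bar u_{n+2}+bk_n\bar u_{n-1}\bar u_{n+1}
 +ck_{n-1}\bar u_{n-1}\bar u_{n-2})
\]
for the GOY model and
\[
 B_n(u)=-i(ak_{n+1}\bar u_{n+1}u_{n+2}+bk_n\bar u_{n-1}u_{n+1}
 -ck_{n-1}u_{n-1}u_{n-2})
\]
for the SABRA model, with real $a,b$ and $c=-a-b$. One usually normalizes $a=1$.

H.~Bessaih and B.~Ferrario \cite[Theorem 3.1]{bf} proved the following. Let
$\mu^\nu$ be the Gibbs measure of the energy and $0<\alpha<1$. For
$\mu^\nu$-a.e.\ datum, \eqref{equ} has a unique strong solution in
$C([0,T];H^{-\alpha})$, with finite moments, and $\mu^\nu$ is invariant. Other
Gaussian measures are treated in \cite{bf2}. The general theory of energy
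solutions \cite{gpp} gives uniqueness in law and ergodicity for equations of this
structure, when the initial law has a square integrable density with respect to
the Gibbs measure.

Our main result is the following alternative. \emph{Let $a\ne0$ and $\alpha>0$.
Equation \eqref{equ} has a unique solution in $C([0,T];H^{-\alpha})$ for every
datum in $H^{-\alpha}$ if and only if $\alpha\le1$.} For $\alpha\le1$ no condition
on $a$ is needed, and the law of every solution converges exponentially fast to
$\mu^\nu$. For $\alpha>1$ even uniqueness in law fails. We also show that smooth
cylindrical functions are a core for the generator in $L^1(\mu^\nu)$, a point
left open in \cite{bf}.

For existence we split the solution into a small critical part and a part of
finite energy, an idea of C.~Calder\'on \cite{cal}, and we use the auxiliary
damping of \cite{cf}. The entropy estimate uses the time-shifted Girsanov method,
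see \cite{mrs}.

For non-uniqueness we follow the scenario of H.~Jia and V.~\v Sver\'ak \cite{js},
which requires an unstable self-similar solution. For the Navier--Stokes equations
it was realized with an external force in \cite{abc}, and with force and noise in
\cite{bjlz,hzz}; see \cite{hwy,cijp} for computer-assisted work without force. For
dyadic models, N.~Filonov and P.~Khodunov \cite{fk} proved non-uniqueness with a
force. The closest result is due to S.~Palasek \cite{p}, who found two solutions
of the unforced deterministic Obukhov model from the same critical datum, for
large $\lambda$. Here we prove instability for every $\lambda>1$. The argument is
indirect. Without instability, the trace of a monodromy operator would grow at
most linearly in the amplitude of the self-similar solution, and this contradicts
its behaviour at large complex amplitudes.

For large $\lambda$ a second construction gives non-uniqueness from almost every
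Gibbs datum, so that the theorem of \cite{bf} itself fails for $\alpha>1$. It
adapts the inverse cascade from infinite wavenumber of A.~Cheskidov, M.~Dai and
S.~Palasek \cite{cdp,cdp2}. Some restriction on the parameters is necessary for
this last statement (Remark \ref{R-need}), and we do not decide it for the
standard value $\lambda=2$. Nor do we treat $\alpha>1$ in the degenerate case
$a=0$, or uniqueness for the inviscid model.

Section \ref{S-set} fixes the notation. Section \ref{S-wp} contains the well
posedness theorem and Section \ref{S-erg} the convergence to equilibrium.
Section \ref{S-non}, the main part of the paper, is devoted to non-uniqueness.

\section{Functional setting}\label{S-set}

\subsection{Spaces and Gibbs measure}
We identify $\mathbb C$ with $\mathbb R^2$. Let $H^s$ be the space of sequences
with $\|x\|_{H^s}^2=\sum_{n\ge1}k_n^{2s}|x_n|^2<\infty$, and let
$\mathbb H=\bigcap_{s<0}H^s$. The Gibbs measure
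\[
 \mu^\nu=\bigotimes_{n\ge1}\frac\nu{2\pi}e^{-\nu|x_n|^2/2}dx_n
\]
is carried by $\mathbb H$. We write $\Ent(\pi)$ for the relative entropy of a
probability $\pi$ with respect to $\mu^\nu$. It is the supremum of the relative
entropies of the finite dimensional marginals, and it is lower semicontinuous
under their weak convergence.

\subsection{The equation in critical variables}
Throughout the paper $u$ and $v$ are related by $u_n=i\nu k_nv_n$. With
$\gamma_n=\nu k_n^2$ and $W_n=-i\sqrt2\,w_n/\nu$, equation \eqref{equ} becomes
\begin{equation}\label{eqv}
 dv_n=\gamma_n[-v_n+N_n(v)]\,dt+dW_n .
\end{equation}
For real $v$, in both models,
\begin{equation}\label{N}
 N_n(v)=a\lambda^4v_{n+1}v_{n+2}+b\,v_{n-1}v_{n+1}+c\lambda^{-4}v_{n-1}v_{n-2}.
\end{equation}
For complex $v$ the factors are conjugated as in $B_n$. Let $N(v,v')$ be the
associated symmetric real bilinear form, and set
\[
 v_n^*=\max_{|j-n|\le2}|v_j|,\qquad
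 c_0=1+|a|\lambda^4+|b|+|c|,\qquad \delta=(20c_0\lambda^4)^{-1}.
\]
Then $|N_n(v,v')|\le c_0v_n^*v_n'^*$. Since $a+b+c=0$, every finitely supported
$g$ satisfies
\begin{equation}\label{energy}
 \Re\sum_n\gamma_n^2N_n(g)\bar g_n=0 .
\end{equation}

\begin{definition}
A \emph{solution} on $[0,T]$, for a given path of the noise, is a sequence of
continuous functions satisfying \eqref{eqv} in integrated form. It is \emph{tame}
if $\limsup_n\sup_{t\le T}|v_n(t)|\le2\delta$. A \emph{strong solution} is a
process adapted to the augmented filtration of $w$ whose paths are a.s.\
solutions.
\end{definition}

The space $H^{-1}$ corresponds to $v\in\ell^2$. Compact subsets of $\ell^2$ have
uniformly small tails, so every solution in $C([0,T];H^{-1})$ is tame. We shall
take data in
\[
 \mathcal X=\Big\{x:\ \limsup_n\frac{|x_n|}{\nu k_n}<\frac\delta2\Big\}
 \supset H^{-1}.
\]
We write $(\mathcal DF)_n(t)=\int_0^t\gamma_ne^{-\gamma_n(t-s)}F_n(s)\,ds$. From
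$1+\gamma t\le(1+\gamma s)(1+\gamma(t-s))$ we get, for $0\le\beta\le2$,
\begin{equation}\label{conv}
 \int_0^t\gamma e^{-\gamma(t-s)}(1+\gamma s)^{-\beta}ds
 \le5\min(1,\gamma t)\,(1+\gamma t)^{-\beta}.
\end{equation}

\subsection{The Wiener process}
Let $[\,\cdot\,]_{\beta',T}$ be the H\"older seminorm on $[0,T]$. Let $\Omega_0$ be
the event that $\sum_n\gamma_n^{-\ep}[W_n]_{\beta',T}<\infty$ for all $\ep,T>0$
and $0<\beta'<\frac12$. These sums have all moments, so $\Omega_0$ has probability
one. It is stable under forward time shifts. Integration by parts gives
\[
 \int_0^te^{-\gamma(t-s)}dW_n(s)=e^{-\gamma t}W_n(t)
 +\int_0^t\gamma e^{-\gamma(t-s)}(W_n(t)-W_n(s))\,ds,
\]
and the modulus of this is at most $2\gamma^{-\beta'}[W_n]_{\beta',T}$. Hence for
$0<\beta<\frac12$ and $T>0$ there is a random variable $\Xi$, finite on
$\Omega_0$ and with all moments, such that
\begin{equation}\label{noise}
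 \Big|\int_0^te^{-\gamma(t-s)}dW_n(s)\Big|\le\Xi\gamma^{-\beta}
 \qquad(n\ge1,\ \gamma\ge\gamma_n,\ t\le T).
\end{equation}

\section{Well posedness up to the critical exponent}\label{S-wp}
In this section and the next, $a,b\in\mathbb R$, $\lambda>1$ and $\nu>0$ are
arbitrary.

\begin{theorem}\label{T-wp}
{\rm(i)} For every $\omega\in\Omega_0$, $x\in\mathcal X$ and $T>0$ there is
exactly one tame solution on $[0,T]$ with $u(0)=x$. These solutions define a
global strong solution $u_x$, with paths in $C((0,\infty);\mathbb H)$.

{\rm(ii)} Let $0<\alpha\le1$ and $x\in H^{-\alpha}$. Then $u_x$ belongs to
$C([0,T];H^{-\alpha})$, it is the only solution from $x$ in this space, and
\[
 \mathbb E\|u_x\|^p_{C([0,T];H^{-\alpha})}<\infty\qquad\text{for all }p\ge1 .
\]
For every $\omega\in\Omega_0$, the map $x\mapsto u_x$ is continuous from
$H^{-\alpha}$ to $C([0,T];H^{-\alpha})$.
\end{theorem}

\subsection{Uniqueness}
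Let $v,v'$ be tame solutions with the same datum. Both are bounded, so
$D(t)=\sup_{s\le t}\|v(s)-v'(s)\|_{\ell^\infty}$ is finite. We have
$v-v'=\mathcal DN(v+v',v-v')$, and $(v+v')_n^*\le6\delta$ on $[0,T]$ except for
finitely many $n$. Therefore
\[
 D(t)\le6c_0\delta D(t)+C\int_0^tD(s)\,ds .
\]
Since $6c_0\delta<\frac12$, Gronwall's lemma gives $D=0$.

\subsection{Finite dimensional approximation}
Let $v^M$ solve \eqref{eqv} for $1\le n\le M$, with the other components set to
zero. Let $(\Sigma y)_n=\sum_{|j-n|\le2}y_j$.

\begin{proposition}
Let $x\in\mathcal X$, $T>0$ and $0<\beta<\frac12$. Put
$y_n=|v_n(0)|+\Xi\gamma_n^{-\beta}$ and $Y=\sum_{j\ge0}(2c_0\delta\Sigma)^jy$.
There is a random variable $G$, finite on $\Omega_0$ and with all moments, such
that for all $M,n$ and $t\le T$
\begin{align}
 |v_n^M(t)|&\le\min(2\delta,Y_n)+G\gamma_n^{-1/2},\label{b1}\\
 |v_n^M(t)|&\le G(1+\gamma_nt)^{-\beta}.\label{b2}
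\end{align}
The same $G$ can be used for all $x$ in a compact subset of $H^{-1}$.
\end{proposition}

\begin{proof}
Let $n_0\ge1$ be the least integer such that $\Xi\gamma_{n_0}^{-\beta}\le\delta/2$
and $|v_n(0)|\le\delta/2$ for all $n>n_0$. Then
$\gamma_{n_0}\le C(1+\Xi)^{1/\beta}$, with $C$ uniform on compact subsets of
$H^{-1}$. Put $\tilde\gamma_n=\max(\gamma_n,\gamma_{n_0})$ and solve, for $n\le M$,
\[
 dh_n=[-\tilde\gamma_nh_n+\gamma_nN_n(h)]\,dt+dW_n,\qquad
 h_n(0)=v_n(0)1_{n>n_0}.
\]
By \eqref{noise},
\begin{equation}\label{h}
 |h_n(t)|\le e^{-\gamma_nt}|h_n(0)|+\Xi\tilde\gamma_n^{-\beta}
 +c_0\big(\mathcal D(h^*)^2\big)_n(t).
\end{equation}
The first two terms add up to at most $\delta$, and $4c_0\delta<1$. By continuity
$h$ exists on $[0,T]$ and $|h_n|\le2\delta$.

Inserting this in \eqref{h}, the sequence $\hat h_n=\sup_{t\le T}|h_n(t)|$
satisfies $\hat h\le y+2c_0\delta\Sigma\hat h$. Hence $\hat h\le Y$. Next let
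$E_1=\sup_{n,t}(1+\gamma_nt)^\beta|h_n(t)|$. By \eqref{h} and \eqref{conv},
$E_1\le\delta+C\Xi+10c_0\delta\lambda^2E_1$, so $E_1\le C(1+\Xi)$.

The difference $g=v^M-h$ solves
\[
 \dot g_n=\gamma_n[-g_n+N_n(g)+2N_n(h,g)]+(\tilde\gamma_n-\gamma_n)h_n,\qquad
 g_n(0)=v_n(0)1_{n\le n_0}.
\]
Let $E^2=\sum\gamma_n|g_n|^2$. We use \eqref{energy} and
$\sum\gamma_n^2g_n^*|g_n|\le5\lambda^4\sum\gamma_n^2|g_n|^2$ to get
\[
 \frac12\frac d{dt}E^2\le(-1+20c_0\delta\lambda^4)\sum_n\gamma_n^2|g_n|^2
 +C\gamma_{n_0}^{3/2}E=C\gamma_{n_0}^{3/2}E .
\]
Thus $E\le C\gamma_{n_0}^{3/2}(1+\|v(0)\|_{\ell^\infty})$ on $[0,T]$. Since
$|g_n|\le E\gamma_n^{-1/2}$, both bounds follow.
\end{proof}

\subsection{Global existence}
\begin{proof}[Proof of Theorem \ref{T-wp}]
Fix $\omega\in\Omega_0$. By \eqref{b1}, for each $n$ the functions $v_n^M-W_n$,
$M\ge n$, are bounded and Lipschitz uniformly in $M$. Every componentwise limit
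point is a tame solution. By uniqueness the whole sequence converges. The limit is
therefore adapted and measurable in $(x,\omega)$, and it satisfies \eqref{b1} and
\eqref{b2}. As \eqref{b2} holds for every $\beta<\frac12$, we get
$u_x\in C((0,\infty);\mathbb H)$.

For (ii), choose $\beta$ with $1-\alpha<2\beta<1$. In the variables $v$, the space
$H^{-\alpha}$ is $\ell^2$ with weight $k_n^{1-\alpha}$. This space contains $y$ and
$(\gamma_n^{-1/2})_n$, and $2c_0\delta\Sigma$ has norm at most
$10c_0\delta\lambda^2\le\frac12$ on it. So the right side of \eqref{b1} belongs to
it, with a norm having all moments. This gives the moment bound and, by dominated
convergence, continuity in time.

Finally let $x^j\to x$ in $H^{-\alpha}$. The corresponding sequences $Y$ converge,
so the tails of $u_{x^j}$ are small uniformly in $j$ and $t\le T$. Each component
converges uniformly, by the compactness and uniqueness argument above.
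\end{proof}

\section{Convergence to the Gibbs measure}\label{S-erg}
By uniqueness, the processes $u_x$ form a Markov family on $\mathcal X$. Let
$P_t(x,\cdot)$ be the law of $u_x(t)$.

\begin{theorem}\label{T-erg}
The measure $\mu^\nu$ is the unique invariant probability on $\mathcal X$. For
every $x\in\mathcal X$ and $0<s\le t$,
\[
 \Ent(P_t(x,\cdot))\le e^{-2\nu k_1^2(t-s)}\Ent(P_s(x,\cdot))<\infty .
\]
In particular $\|P_t(x,\cdot)-\mu^\nu\|_{TV}\le C(x)e^{-\nu k_1^2t}$.
\end{theorem}

No better rate holds for all $a,b$, since $u_1$ is an Ornstein--Uhlenbeck process
when $a=0$.

\begin{proof}
We first show that every probability $\pi$ on $\mathcal X$ satisfies
\begin{equation}\label{contr}
 \Ent(\pi P_t)\le e^{-2\gamma_1t}\Ent(\pi).
\end{equation}
The Galerkin solution is the pathwise limit of the splitting scheme that
alternates the Ornstein--Uhlenbeck dynamics with the flow of the truncated field
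$-B$. This field has zero divergence and conserves energy, so its flow preserves
relative entropy. By the Gaussian logarithmic Sobolev inequality \cite{gross}, an
Ornstein--Uhlenbeck step of length $\tau$ multiplies relative entropy by at most
$e^{-2\gamma_1\tau}$. Lower semicontinuity, first in the step and then in $M$,
gives \eqref{contr}. The choice $\pi=\mu^\nu$ proves invariance.

It remains to show $\Ent(P_t(x,\cdot))<\infty$ for $t>0$. Let $\zeta$ be
independent of $w$, with $(i\nu k_n\zeta_n)_n$ of law $\mu^\nu$. Define the adapted
process
\[
 f_n(r)=1_{[t/2,t]}(r)\Big[\frac2te^{-\gamma_nr}(v_n(0)-\zeta_n)
 +2\gamma_ne^{-\gamma_n(t-r)}N_n(v(2r-t))\Big].
\]
The substitution $s=2r-t$ in Duhamel's formula shows that
\[
 v_n(t)=e^{-\gamma_nt}\zeta_n+\int_0^te^{-\gamma_n(t-r)}\big(dW_n(r)+f_n(r)\,dr\big).
\]
With $f=0$, the right side would correspond to the law $\mu^\nu$. A standard
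Brownian motion with adapted drift $f$ has entropy at most
$\frac12\mathbb E\int|f|^2$ relative to Wiener measure \cite[Proposition 1]{leh}.
We apply this to finitely many components, conditionally on $\zeta$. Since entropy
decreases under measurable maps, \eqref{b2} with $\beta=\frac13$ and \eqref{conv}
give
\[
 \Ent(P_t(x,\cdot))\le\frac{\nu^2}4\,\mathbb E\sum_n\int_0^t|f_n|^2dr
 \le C\sum_n\big[e^{-\gamma_nt}+\gamma_n(1+\gamma_nt)^{-4/3}\big]<\infty .
\]
Pinsker's inequality gives the bound in total variation. Convergence from every
$x$ implies uniqueness of the invariant probability.
\end{proof}

Let $K=\sum_n[k_n^2\Delta_n-(\gamma_nx_n+B_n(x))\cdot\nabla_n]$, acting on the
space $FC_b^\infty$ of smooth cylindrical functions that are bounded together with
their derivatives. The operators $P_t$ form a strongly continuous contraction
semigroup on $L^p(\mu^\nu)$, and by It\^o's formula its generator extends $K$.

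\begin{proposition}
For $1\le p<2$, $FC_b^\infty$ is a core for this generator.
\end{proposition}

\begin{proof}
We must show that $(1-K)FC_b^\infty$ is dense. Let $K^M$ be the Galerkin
generator. Suppose $\psi\in L^2(\mu^\nu)$ depends on $x_1,\dots,x_M$ and is
orthogonal to $(1-K^M)C_c^\infty(\mathbb C^M)$. It is smooth by elliptic
regularity. Test with $\chi^2\psi$, where $\chi$ is a radial cutoff. The transport
term vanishes, and we get
$\int\chi^2\psi^2d\mu^\nu\le k_M^2\int\psi^2|\nabla\chi|^2d\mu^\nu$. Hence
$\psi=0$.

Given $f\in FC_b^\infty$ and $M$ large, we can therefore choose
$\phi_M\in C_c^\infty(\mathbb C^M)$ with $\|(1-K^M)\phi_M-f\|_{L^2}\le1/M$. Testing
with $\phi_M$ gives $\sum_nk_n^2\|\nabla_n\phi_M\|_{L^2}^2\le C$. The error
$(K-K^M)\phi_M$ involves only $n=M-1,M$, so by H\"older's inequality it is bounded
in $L^{q}$ for $p<q<2$. Each of its terms is linear in $x_{M+1}$, so it is
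orthogonal to all bounded functions of $x_1,\dots,x_M$. It thus tends weakly to
zero. Hence $f$ lies in the weak closure of $(1-K)FC_b^\infty$, which is its
closure.
\end{proof}

\section{Non-uniqueness beyond the critical exponent}\label{S-non}
We call a global strong solution \emph{admissible} if a.s.\ it belongs to
$C((0,\infty);\mathbb H)$ and $\sup_{n,\,t\le T}|u_n(t)|/k_n<\infty$ for every $T$.
Its paths then lie in $C([0,\infty);H^{-\alpha})$ for all $\alpha>1$. Both theorems
below hold for both models and every $\nu>0$.

\begin{theorem}\label{T-non}
Let $a\ne0$, $b\in\mathbb R$ and $\lambda>1$. There is a sequence $x^\circ$, with
$x_n^\circ/k_n$ periodic in $n$, such that every datum in $x^\circ+\mathbb H$ has a
continuum of admissible solutions with mutually singular laws.
\end{theorem}

The set $x^\circ+\mathbb H$ is dense in $H^{-\alpha}$ for every $\alpha>1$.
Together with Theorem \ref{T-wp}, this proves the alternative stated in the
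introduction. It also shows that the smallness in the definition of $\mathcal X$
cannot be replaced by finiteness.

\begin{theorem}\label{T-all}
Let $a\ne0$ and $b\in\mathbb R$. There is $\lambda_0(a,b)$ such that, for
$\lambda\ge\lambda_0$, every datum in $\mathbb H$ has two admissible solutions with
mutually singular laws.
\end{theorem}

It is enough to construct solutions for a short time.

\begin{lemma}\label{L-ext}
Let $\tau>0$ be a bounded stopping time and let $v$ be an adapted solution on
$[0,\tau]$, bounded in $\ell^\infty$. Suppose that
$\limsup_n\sup_{s\le t\le\tau}|v_n(t)|<\delta/2$ for every $0<s<\tau$. Then $v$
extends to an admissible solution.
\end{lemma}

\begin{proof}
On $\{\tau>s\}$, restart at time $s$ from $v(s)$ by Theorem \ref{T-wp}. By
uniqueness these adapted solutions agree with $v$ and with each other. Now let $s$
tend to zero along a sequence.
\end{proof}

\subsection{The linearized equation}
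We now let $n$ range over $\mathbb Z$. Let $(m_j)_{j\in\mathbb Z}$ be a real
sequence of period $R$, identified with $m\in\mathbb R^R$. Put
\[
 V_{3j}(t)=m_je^{-\gamma_{3j}t},\qquad V_n=0\quad(n\notin3\mathbb Z).
\]
Then $N(V)=0$, so $V$ solves \eqref{eqv} without noise. The linearized equation is
\begin{equation}\label{lin}
 \dot v=-\Gamma v+L(t)v,\qquad \Gamma=\operatorname{diag}(\gamma_n),\qquad
 (L(t)v)_n=2\gamma_nN_n(V(t),v).
\end{equation}
We have $|(L(t)v)_n|\le C|m|\gamma_ne^{-\gamma_{n-2}t}v_n^*$. Hence $L(t)$ is
Hilbert--Schmidt on $\ell^2$, and
\begin{equation}\label{Lb}
 \|L(t)\|_{\ell^\infty\to\ell^2}\le C|m|/t .
\end{equation}
Let $S(t,s)$ be the propagator of \eqref{lin} on the complexification of
$\ell^2(\mathbb Z;\mathbb R^2)$. We extend $L$ complex linearly to
$m\in\mathbb C^R$. This complex structure is unrelated to the one in \eqref{equ}.

Let $\Theta=\lambda^{6R}$ and $(Uv)_n=v_{n-3R}$. Equation \eqref{lin} is invariant
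under $(n,t)\mapsto(n-3R,\Theta t)$, that is, $US(\Theta t,\Theta s)=S(t,s)U$. The
monodromy operator $\mathcal M=US(\Theta,1)$ therefore satisfies
$\mathcal M^j=U^jS(\Theta^j,1)$. It is a compact perturbation of the contraction
$Ue^{-(\Theta-1)\Gamma}$, and it depends continuously on $m$ in norm. So its
spectrum outside the closed unit disc consists of isolated eigenvalues of finite
multiplicity. In particular, if $r$ denotes the spectral radius, then
$\max(1,r(\mathcal M))$ is continuous in $m$.

\begin{proposition}\label{P-inst}
If $a\ne0$, there are $R$ and $m\in\mathbb R^R$ with $r(\mathcal M)=\Theta^{1/4}$.
\end{proposition}

The exponent $\frac14$ is chosen below the H\"older exponent of the noise. At $m=0$
we have $r\le1$. By continuity, it suffices to derive a contradiction from the
assumption
\begin{equation}\label{absurd}
 r(\mathcal M)\le\Theta^{1/4}\qquad\text{for all $R$ and all }m\in\mathbb R^R .
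\end{equation}
We do so in the next three subsections, where constants may depend on $R$.

\subsection{The trace of the monodromy operator}
The real sequences supported on $\mathbb L=\mathbb Z\setminus3\mathbb Z$ form an
invariant subspace, and we restrict to its complexification. By \eqref{N}, for
$n\in3\mathbb Z$,
\begin{equation}\label{tri}
\begin{split}
 (Lv)_{n+1}&=\gamma_{n+1}\big[(a\lambda^4V_{n+3}+bV_n)v_{n+2}
   +c\lambda^{-4}V_nv_{n-1}\big],\\
 (Lv)_{n+2}&=\gamma_{n+2}\big[a\lambda^4V_{n+3}v_{n+4}
   +(bV_{n+3}+c\lambda^{-4}V_n)v_{n+1}\big].
\end{split}
\end{equation}
Thus $L$ is tridiagonal on the ordered set $\mathbb L$, with zero diagonal.

\begin{lemma}\label{L-trace}
The function $\mathcal T(m)=\sum_{n\in\mathbb L}S(\Theta,1)_{n-3R,n}$ is entire on
$\mathbb C^R$, and $|\mathcal T(m)|\le Ce^{C|m|}$. Under \eqref{absurd},
$|\mathcal T(m)|\le C(1+|m|)$ for real $m$.
\end{lemma}

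\begin{proof}
Let $\varpi_n=1$ for $n>0$ and $\varpi_n=\lambda^{n^2/2}$ for $n<0$. Let
$\mathcal Y\subset\ell^2(\mathbb L)$ be the Hilbert space with norm
$\|\varpi v\|_{\ell^2}$. For $n<0$ and $|j-n|\le2$ we have
$\gamma_n\varpi_n/\varpi_j\le C$. Hence, on $\mathcal Y$, $\|L(t)\|\le C|m|$ for
$1\le t\le\Theta$, and $\|S(t,1)\|\le e^{C|m|}$. Moreover
\[
 \varpi_n|(\mathcal Mv)_n|\le Ce^{C|m|}\lambda^{-|n|}\|v\|_{\mathcal Y}.
\]
For $n<0$ this follows from $\varpi_n/\varpi_{n-3R}\le\lambda^{-|n|}$. For $n>0$ it
follows from Duhamel's formula and the decay of the rows of $L$.

So, on $\mathcal Y$, $\mathcal M$ is the product of
$\operatorname{diag}(\lambda^{-|n|/2})$ and an operator of norm at most
$Ce^{C|m|}$. Its $j$-th singular value is at most $Ce^{C|m|}\lambda^{-j/4}$. It is
of trace class with trace $\mathcal T(m)$, and the first two claims follow.

By Weyl's product inequality, its $j$-th eigenvalue has modulus at most
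$Ce^{C|m|}\lambda^{-j/8}$. Eigenvectors in $\mathcal Y$ belong to $\ell^2$, so
\eqref{absurd} also applies. By Lidskii's theorem the trace is the sum of the
eigenvalues (see \cite{simon} for both results). For real $m$ we obtain
\[
 |\mathcal T(m)|\le\sum_j\min\big(\Theta^{1/4},Ce^{C|m|}\lambda^{-j/8}\big)
 \le C(1+|m|).\qedhere
\]
\end{proof}

We shall use the Phragm\'en--Lindel\"of principle in the following form
(\cite[Theorem 6.2.4]{boas}, applied to $f(z)/(z+i)$). Let $f$ be entire of
exponential type, with $|f(x)|\le D(1+|x|)$ on $\mathbb R$ and
$\limsup_{y\to+\infty}y^{-1}\log|f(iy)|\le h$. Then
\begin{equation}\label{PL}
 |f(z)|\le2D(1+|z|)e^{h\Im z}\qquad(\Im z\ge0).
\end{equation}

We next extract a finite dimensional quantity from the trace. Let $J\in\{1,2\}$ and
$R\ge J+2$. The \emph{block} is the set $\mathbb L\cap[-2,3J-1]$, with its highest
site removed if $b=0$. We number its sites $1,\dots,d$ in increasing order. From
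now until the end of Section \ref{SS-inst}, $m=(m_0,\dots,m_{J-1})\in\mathbb C^J$.
Let $\mathbf L(t;m)$ be the $d\times d$ matrix given by \eqref{tri} on the block
when $m_J=\dots=m_{R-1}=0$. It does not depend on $R$. Let $\Phi(t,s;m)$ be the
propagator of $-\Gamma+\mathbf L(t;m)$ on $\mathbb C^d$.

\begin{lemma}\label{L-I}
Assume \eqref{absurd}. There is a positive integrable function $\varrho$ on the
wedge $\{0<s<t<\Theta s\}$ such that
\[
 I(m)=\iint\Phi(t,s;m)_{1d}\,\varrho(s,t)\,ds\,dt
\]
is entire of exponential type and satisfies $|I(m)|\le C(1+|m|)$ on $\mathbb R^J$.
\end{lemma}

\begin{proof}
Choose signs $\sigma_J,\dots,\sigma_{R-1}$ with $ab\sigma_j\sigma_{j+1}\ge0$, and
consider $\mathcal T(m,\ep\sigma)$ as a function of $\ep\in\mathbb C$. Its
exponential type is bounded independently of $m$. For real $m$, Lemma
\ref{L-trace} and \eqref{PL} in both half planes bound it by $C(1+|m|)$ on the unit
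disc. Each of its Taylor coefficients obeys the same bound. We show that one of
them is $\pm I(m)$.

By Dyson's series, $\mathcal T$ is an absolutely convergent sum over nearest
neighbour paths $n(t)$ in $\mathbb L$, $1\le t\le\Theta$, with $n(\Theta)=n(1)-3R$.
A jump from $n$ to $n'$ at time $t$ has weight $L_{n'n}(t)\,dt$, and there is an
overall factor $\exp(-\int\gamma_{n(t)}dt)$. Extend each path to $(0,\infty)$ by
$n(\Theta t)=n(t)-3R$. Both $L_{n'n}(t)\,dt$ and $\gamma_n\,dt$ are invariant under
this rescaling. So the weight of a path may be computed on any period
$(s,\Theta s]$.

Call \emph{weak} the edges of $\mathbb L$ that lie between consecutive translates
of the block by $3R\mathbb Z$. Let $\ell\ge3$ be their number per period. By
\eqref{tri} and the choice of $\sigma$, a downward jump across a weak edge has
weight $\ep$ times an integrable real function of $t$. This function does not
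depend on $m$ and never vanishes; here we use $a\ne0$.

Every extended path crosses each edge once more downward than upward. Hence the
coefficient of $\ep^\ell$ comes from the paths that cross each weak edge exactly
once, with $\ep=0$ in the other weights. Such a path enters the block at site $d$
at some time $s$, and leaves it from site $1$ at some time $t$. It then descends
the weak edges at times $t=t_1<\dots<t_\ell=\Theta s$. Summing over the motion
inside the block gives $\Phi(t,s;m)_{1d}$. Integrating over $t_2,\dots,t_{\ell-1}$
gives $\pm\varrho(s,t)$, with a fixed sign.

Finally, $I$ is entire of exponential type because $\|\Phi\|\le e^{C|m|}$.
\end{proof}

\subsection{Large amplitudes}
Let $\kappa(t;m)$ be the largest real part of an eigenvalue of $\mathbf L(t;m)$. It
is nonnegative, continuous and integrable in $t$. Put
\[
 \mathfrak h_\Theta(m)=\sup_{s>0}\int_s^{\Theta s}\kappa(t;m)\,dt,\qquad
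 \mathfrak h(m)=\int_0^\infty\kappa(t;m)\,dt=\lim_{\Theta\to\infty}\mathfrak h_\Theta(m).
\]

\begin{definition}
A vector $m\in\mathbb C^J$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(i)] For all $t\ge0$, $\kappa(t;m)$ is a positive, algebraically simple
eigenvalue of $\mathbf L(t;m)$, and the other eigenvalues have smaller real part.
\item[(ii)] For all $t\ge0$, the superdiagonal entries of $\mathbf L(t;m)$ are
nonzero.
\item[(iii)] Either $J=1$, or $m\in\mathbb R^2\cup i\mathbb R^2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L-asym}
For all $m,m'\in\mathbb C^J$,
\[
 \limsup_{\Lambda\to+\infty}\Lambda^{-1}\log|I(m'+\Lambda m)|\le\mathfrak h_\Theta(m).
\]
If $m$ is regular and $m'=0$, equality holds.
\end{lemma}

\begin{proof}
Fix $\ep>0$. For each $t_0$ there is a Hermitian norm in which the numerical range
of $\mathbf L(t_0;m)$ has real part less than $\kappa(t_0)+\ep$. The same norm
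works for nearby times. Cover a compact time interval by finitely many such
neighbourhoods. The changes of norm and the term $-\Gamma+\mathbf L(t;m')$ cost a
constant factor. So on that interval
\begin{equation}\label{up}
 \|\Phi(t,s;m'+\Lambda m)\|\le C_\ep\exp\Big(\Lambda\int_s^t(\kappa+\ep)\Big).
\end{equation}
Since $\|\mathbf L(t;m)\|$ is integrable at infinity, it follows that
\begin{equation}\label{up2}
 \|\Phi(t,s;m'+\Lambda m)\|\le C_\ep e^{\Lambda(F(s,t)+\ep)},\qquad
 F(s,t)=\int_s^t\kappa,
\end{equation}
for all $0\le s\le t$ and every $\ep>0$. This gives the upper bound.

Let $m$ be regular. Choose a smooth invertible matrix $E(t)$ with
$E^{-1}\mathbf LE=\kappa+\operatorname{diag}(0,\mathbf L')$, where $\mathbf L'$ has
its spectrum in the open left half plane. The first column $\mathbf r$ of $E$ and
the first row $\mathbf l$ of $E^{-1}$ are right and left eigenvectors for $\kappa$.
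Write a solution as $e^{\Lambda F(s,t)}E(t)(y_1,y')$. On compact time intervals
\[
 \dot y_1=q(t)y_1+O(|y'|),\qquad
 \dot y'=\Lambda\mathbf L'y'+O(|y_1|+|y'|),
\]
where $q=-\mathbf l(\Gamma\mathbf r+\dot{\mathbf r})$. By the argument for
\eqref{up}, the propagator of $\Lambda\mathbf L'$ is $O(e^{-c_1\Lambda(t-s)})$ for
some $c_1>0$. By Gronwall's lemma $(y_1,y')$ stays bounded, and then
$y'=O(e^{-c_1\Lambda(t-s)}+\Lambda^{-1})$. Therefore
\begin{equation}\label{adia}
 e^{-\Lambda F(s,t)}\Phi(t,s;\Lambda m)_{1d}\longrightarrow
 \mathcal A(s,t)=e^{\int_s^tq}\,\mathbf r_1(t)\,\mathbf l_d(s),
\end{equation}
locally uniformly in $\{s<t\}$.

If $\mathbf r_1=0$, then (ii) and the eigenvalue equation give successively
$\mathbf r_2=\dots=\mathbf r_d=0$. So $\mathbf r_1\ne0$, and likewise
$\mathbf l_d\ne0$. Thus $\mathcal A$ never vanishes.

For small $\ep$, the subset $\mathcal Z_\ep$ of the closed wedge where
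$F\ge\mathfrak h_\Theta-\ep$ is compact and contained in $\{0<s<t\}$. We claim
that, for small $\ep$, a constant multiple of $\mathcal A$ has positive real part
on $\mathcal Z_\ep$. If $m$ is real, $\mathcal A$ is real and hence has constant
sign. If $m$ is imaginary, conjugation by $\operatorname{diag}(i^j)$ makes
$\mathbf L$ real, and the same argument applies. If $J=1$, then $\kappa$ is a
multiple of $e^{-\gamma_0t}$, so $F$ has a unique maximum point and
$\mathcal Z_\ep$ shrinks to it. This proves the claim.

By \eqref{adia} and the positivity of $\varrho$, the integral over
$\mathcal Z_\ep$ has modulus $e^{\Lambda\mathfrak h_\Theta+o(\Lambda)}$. By
\eqref{up2} the remaining integral is exponentially smaller.
\end{proof}

\begin{lemma}\label{L-sub}
Assume \eqref{absurd}. Let $\zeta,\eta,\eta'\in\mathbb R^J$ and suppose that
$m=\zeta+i\eta+i\eta'$ is regular. Then
\begin{equation}\label{sub}
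 \mathfrak h(m)\le\mathfrak h(i\eta)+\mathfrak h(i\eta').
\end{equation}
\end{lemma}

\begin{proof}
For real $\zeta'$, apply \eqref{PL} to $z\mapsto I(\zeta'+z\eta)$. Lemmas \ref{L-I}
and \ref{L-asym} give
\[
 |I(\zeta'+i\Lambda\eta)|\le C(1+|\zeta'|)(1+\Lambda)
 e^{\Lambda\mathfrak h_\Theta(i\eta)} .
\]
With this bound on the real axis, apply \eqref{PL} to
$z\mapsto I(\Lambda\zeta+i\Lambda\eta+z\eta')$. We get
\[
 |I(\Lambda m)|\le C(1+\Lambda)^3
 e^{\Lambda(\mathfrak h_\Theta(i\eta)+\mathfrak h_\Theta(i\eta'))}.
\]
The equality in Lemma \ref{L-asym} now gives \eqref{sub} for $\mathfrak h_\Theta$.
Let $R\to\infty$.
\end{proof}

\subsection{Instability}\label{SS-inst}
\begin{proof}[Proof of Proposition \ref{P-inst}]
We show that \eqref{sub} is violated. Put
\[
 f_1=-ab\lambda^{-2},\qquad f_2=ac,\qquad f_3=-bc\lambda^2,\qquad f_4=ac+b^2,
\]
so that $f_1f_3=acb^2$. Let $X(t)=\gamma_0e^{-\gamma_0t}$, which has integral one.
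For $m=(1,\ep)$ let $\xi=\xi(t)=\ep\lambda^6e^{-(\gamma_3-\gamma_0)t}$. By
\eqref{tri}, the products of opposite off-diagonal entries of $\mathbf L$ are $X^2$
times
\[
 -f_1,\qquad f_2,\qquad -f_3+f_4\xi-f_1\xi^2,\qquad f_2\xi^2,\qquad -f_3\xi^2 .
\]
For $J=1$ and $m=1$ only the first three occur, with $\xi=0$. The recursion for
tridiagonal determinants shows that the eigenvalues are $\pm iX\sqrt y$. For $J=1$,
$y$ runs over the roots of
\[
 Q(y)=y^2-(f_1+f_3-f_2)y+f_1f_3 ,
\]
and for $J=2$ over the roots of
\begin{equation}\label{cubic}
 (y-f_3\xi^2)\big[Q(y)+(f_4\xi-f_1\xi^2)(y-f_1)\big]+f_2\xi^2y(y-f_1+f_2).
\end{equation}
When $b=0$, the removal of the highest site deletes one zero eigenvalue. Condition
(ii) holds for all nonzero multiples of $m=1$, and of $m=(1,\ep)$ when $\ep\ne0$ is
small. The following four cases exhaust $a\ne0$.

\smallskip
\emph{Case 1: $ac<0$ and $b\ne0$.} Here $Q$ has one negative and one positive root.
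So $m=1$ is regular and $\mathfrak h(1)>0$. This violates \eqref{sub} with
$\eta=\eta'=0$.

\smallskip
\emph{Case 2: $c=0$.} The polynomial \eqref{cubic} equals
$y(y-f_1)(y+f_4\xi-f_1\xi^2)$, with $f_1,f_4>0$. For small $\ep>0$ the real vector
$(1,\ep)$ is regular, and we conclude as in Case 1.

\smallskip
\emph{Case 3: $ac>0$ and $Q$ has non-real roots.} For $m=1$ the eigenvalues are
$\pm Xz,\pm X\bar z$, with $z$ neither real nor imaginary. Then $m=\bar z/|z|$ is
regular, and $\mathfrak h(m)=|z|>\mathfrak h(i\Im m)$. This violates \eqref{sub}
with $\eta'=0$.

\smallskip
\emph{Case 4: $b=0$, or $ac>0$ and $Q$ has real roots.} Let $y_+\ge y_-$ be the
roots of $Q$. If $b=0$, they are $a^2$ and $0$. If $ac>0$, then $f_1,f_3,f_4>0$ and
$\sqrt{f_1f_3}=|a+c|\sqrt{ac}\ge2f_2$, so both roots are positive. Put
$\Delta=y_+-y_-$ and $G=y_+-f_1$. Evaluating $Q$ at $f_1$ gives
\begin{equation}\label{G}
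 G(G-\Delta)=f_1f_2 .
\end{equation}
Near $y_+$, the vanishing of \eqref{cubic} reads
\begin{equation}\label{near}
 Q(y)+f_4\xi(y-f_1)=\xi^2\big[(f_1-f_2)(y-f_1)-f_2^2\big]+O(\xi^4).
\end{equation}
Let $\omega(\xi)$ be the largest real part of a square root of a root of
\eqref{cubic}. We claim that for all small $\xi\ne0$ of a suitable sign,
$\omega(\xi)$ comes from only one root, which is simple and positive, and
\begin{equation}\label{concave}
 2\omega(\xi)>\omega(0)+\omega(2\xi).
\end{equation}

Suppose first that $\Delta=0$. Then $ac>0$, and $G\ne0$ by \eqref{G}. For $G\xi<0$,
equation \eqref{near} has the two real roots $y_+\pm\sqrt{f_4|G\xi|}+O(\xi)$. The
third root of \eqref{cubic} is near zero. Hence
$\omega(\xi)=\omega(0)+c_1\sqrt{|\xi|}+O(\xi)$ with $c_1>0$, and the claim follows.

Suppose now that $\Delta>0$. The relevant root is real and analytic,
$y=y_++y_1\xi+y_2\xi^2+O(\xi^3)$. By \eqref{near} and \eqref{G},
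\[
 y_1=-\frac{f_4G}\Delta,\qquad
 \Delta y_2=(f_1-f_2)G-f_2^2-\frac{f_1f_2f_4^2}{\Delta^2}.
\]
It suffices to show $\omega''(0)<0$, that is, $4y_+y_2<y_1^2$.
\begin{itemize}
\item If $b=0$, then $y_2=0$ and $y_1=a^2$.
\item If $ac>0$ and $G<0$, then $f_1>\sqrt{y_+y_-}=\sqrt{f_1f_3}>f_2$. Hence
$y_2<0$.
\item If $ac>0$ and $G>0$, then $G>\Delta$ by \eqref{G}. So $y_->f_1$ and
$y_+<f_3$. Since $\Delta y_2<f_1G$ and $4f_1f_3\le f_4^2$,
\[
 4y_+y_2<4f_1f_3G/\Delta\le f_4^2G/\Delta<y_1^2 .
\]
\end{itemize}
This proves the claim.

Take $\eta=(1,0)$ and $\eta'=(1,2\ep)$, with $\ep$ small and of the suitable sign.
Then $m=i(\eta+\eta')=2i(1,\ep)$ is regular. By \eqref{concave},
\[
 \mathfrak h(m)=\int_0^\infty2X\omega(\xi)\,dt
 >\int_0^\infty X\big[\omega(0)+\omega(2\xi)\big]dt
 =\mathfrak h(i\eta)+\mathfrak h(i\eta').
\]
So \eqref{absurd} is false in every case.
\end{proof}

\subsection{The nonlinear stochastic equation}
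\begin{proof}[Proof of Theorem \ref{T-non}]
Take $R$ and $m$ from Proposition \ref{P-inst}, and let
$x_n^\circ=i\nu k_nV_n(0)$. By the spectral radius formula and self-similarity,
\[
 \|S(t,s)\|_{\ell^2\to\ell^2}\le C(t/s)^{3/10}\qquad(0<s\le t).
\]
For $\tau\le1$, let $\mathcal B$ be the space of sequences $(g_n)_{n\in\mathbb Z}$
of continuous functions on $[0,\tau]$, with norm
$\sup_tt^{-1/3}\|g(t)\|_{\ell^\infty}$. By \eqref{Lb}, the operator
\[
 (\mathcal S\phi)(t)=\phi(t)+\int_0^tS(t,s)L(s)\phi(s)\,ds
\]
is bounded on $\mathcal B$, uniformly in $\tau$. The function
$g=\mathcal S\mathcal DF$ solves $\dot g=-\Gamma g+Lg+\Gamma F$ with $g(0)=0$.

Let $\psi^0$ be an eigenvector of $\mathcal M$ whose eigenvalue $\rho$ has modulus
$\Theta^{1/4}$. The solution $\tilde\psi(t)=S(t,1)\psi^0$ satisfies
$U\tilde\psi(\Theta t)=\rho\tilde\psi(t)$, and this relation extends it to all
$t>0$. Fix $n_0$ with $\psi^0_{n_0}\ne0$, and put $n_j=n_0+3Rj$ and
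$t_j=\Theta^{-j}$. Then $\tilde\psi_{n_j}(t_j)=\rho^{-j}\psi^0_{n_0}$. So either
the real or the imaginary part of $\tilde\psi$ is a solution $\psi$ of \eqref{lin}
with
\begin{equation}\label{psi}
 \|\psi(t)\|_{\ell^2}\le Ct^{1/4},\qquad
 \limsup_jt_j^{-1/4}|\psi_{n_j}(t_j)|>0 .
\end{equation}

Let the datum be $x^\circ+y$ with $y\in\mathbb H$. For $n\ge1$ put
\[
 Z_n(t)=e^{-\gamma_nt}\frac{y_n}{i\nu k_n}+\int_0^te^{-\gamma_n(t-s)}dW_n(s).
\]
By \eqref{noise} with $\beta>\frac25$, the process $\sup_n\gamma_n^{2/5}|Z_n(t)|$
is continuous. Let $\tau_1>0$ be the first time it reaches its initial value plus
one. Replace $Z$ by $Z(\cdot\wedge\tau_1)$. Then $|Z_n|\le C\gamma_n^{-2/5}$ with a
deterministic constant.

Fix $\theta\in[0,1]$. For $g$ in the unit ball of $\mathcal B$ and $n\ge1$, put
\[
 v_n=V_n+Z_n+\theta\psi_n+g_n,\qquad
 F_n(g)=N_n(v)-2N_n(V,\theta\psi+g).
\]
For $n\le0$ put $v_n=0$ and $F_n=0$. If $g=\mathcal S\mathcal DF(g)$, then $v$
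solves \eqref{eqv} on $[0,\tau\wedge\tau_1]$ with the prescribed datum.

For $n\ge3$ we have $F_n=N_n(Z+\theta\psi+g)+2N_n(V,Z)$. For $n=1,2$, $F_n$ is
bounded and Lipschitz in $g$. Hence, for all $n\ge1$,
\begin{gather*}
 |F_n(g)|\le C(\gamma_n^{-2/5}+t^{1/2}),\\
 |F_n(g)-F_n(g')|\le C(\gamma_n^{-2/5}+t^{1/4})\|g(t)-g'(t)\|_{\ell^\infty}.
\end{gather*}
Now use \eqref{conv} and $\min(1,\gamma_nt)\gamma_n^{-2/5}\le t^{2/5}$. On the unit
ball, the map $\mathcal S\mathcal DF$ is bounded by $C\tau^{1/15}$ and has
Lipschitz constant $C\tau^{1/4}$. For a small deterministic $\tau$ it has a fixed
point. The Picard iterates are adapted, and so is their limit.

On $[s,\tau]$ with $s>0$, both $V_n$ and $Z_n$ tend to zero uniformly as
$n\to\infty$, while $|\theta\psi_n+g_n|\le C\tau^{1/4}<\delta/2$ for small $\tau$.
Lemma \ref{L-ext} gives an admissible solution $v^\theta$.

Since $\gamma_{n_j}t_j$ is constant, $Z_{n_j}(t_j)=O(t_j^{2/5})$. So the law of
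$v^\theta$ is carried by the set of paths with
\[
 \lim_jt_j^{-1/4}\big|v_{n_j}(t_j)-V_{n_j}(t_j)-\theta\psi_{n_j}(t_j)\big|=0 .
\]
By \eqref{psi}, these sets are disjoint for different $\theta$.
\end{proof}

\subsection{Data typical for the Gibbs measure}
\begin{proof}[Proof of Theorem \ref{T-all}]
Put $q=\lambda^2$. We first construct a nonzero real solution
$V_n(t)=f(\gamma_nt)$, $n\in\mathbb Z$, of the equation without noise, with
$f(0)=0$. Let $\mathcal E\phi(s)=\int_0^se^{r-s}\phi(r)\,dr$. The profile must
solve $f=\mathcal F(f,f)$, where $\mathcal F$ is the sum of
\begin{gather*}
 \mathcal F_a(f,g)=a\,\mathcal E[q^2f(q\,\cdot)g(q^2\cdot)],\qquad
 \mathcal F_b(f,g)=b\,\mathcal E[f(\cdot/q)g(q\,\cdot)],\\
 \mathcal F_c(f,g)=c\,\mathcal E[q^{-2}f(\cdot/q)g(\cdot/q^2)].
\end{gather*}
Let $|f|_*=\sup_{s\ge0}(1+s)^{3/2}|f(s)|$. By \eqref{conv},
\begin{equation}\label{E}
 |\mathcal E\phi|_*\le C\Big(\int_0^1|\phi|+\sup_{s\ge1}s^{3/2}|\phi(s)|\Big).
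\end{equation}
Hence the norms of these bilinear maps satisfy
\begin{equation}\label{Fn}
 \|\mathcal F_a\|\le C,\qquad\|\mathcal F_b\|\le Cq^{-1},\qquad
 \|\mathcal F_c\|\le Cq^{-1/2},
\end{equation}
with $C$ depending only on $a,b$.

Let $\mathcal C$ be the convex set of continuous real functions with $|f|_*\le2$
and
\[
 |f(s)-e^{-s}|\le\ep(1+s)^{-3/2}\qquad\text{for }s\ge q^{-3/2}.
\]
Below, $o(1)$ refers to $q\to\infty$ and is uniform on $\mathcal C$. For
$f\in\mathcal C$ put $\phi=q^2f(q\,\cdot)f(q^2\cdot)$ and
$\vartheta(f)=\int_0^\infty\phi$. The function $r\mapsto f(r/q)f(r)$ is within
$C\ep+o(1)$ of $e^{-r}$ in $L^1$. Fix $\ep$ small enough that $\vartheta$ and
$\int|\phi|$ lie in $[0.9,1.1]$ for large $q$. Then $|\mathcal E\phi|\le1.1$.

The part of $\phi$ on $[q^{-3/2},\infty)$ contributes $O(q^{-1/4})$ to $\vartheta$
and to the right side of \eqref{E}. Therefore
\[
 \mathcal E\phi(s)=\vartheta e^{-s}+o(1)(1+s)^{-3/2}\qquad(s\ge q^{-3/2}).
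\]
Together with \eqref{Fn}, this shows that
$f\mapsto\mathcal F(f,f)/(a\vartheta(f))$ maps $\mathcal C$ into itself for large
$q$. The map is continuous for locally uniform convergence, and its image is
uniformly Lipschitz. By the Schauder--Tychonoff theorem it has a fixed point $f^0$.
Then $f=f^0/(a\vartheta(f^0))$ is a nonzero profile, with $|f|_*\le3/|a|$.

Now let $x\in\mathbb H$, and let $v^0$ correspond to $u_x$. By Theorem \ref{T-wp},
$u_x\in C([0,\infty);\mathbb H)$. As in the previous proof, we stop $v^0$ at a
positive stopping time $\tau_1$ so that $|v_n^0|\le C\gamma_n^{-2/5}$. We seek
$v_n=v_n^0+V_n+g_n$ for $n\ge1$, with $v_n=g_n=0$ for $n\le0$. The equation for $g$
is
\[
 g=\mathcal D[2N(V,g)+F(g)],\qquad
 F(g)=N(v)-N(v^0)-N(V)-2N(V,g),
\]
on the components $n\ge1$. We use the norm
\[
 \|g\|=\sup_{n\ge1,\,t\le\tau}\gamma_n^{1/5}(1+\gamma_nt)^{3/2}|g_n(t)|,
 \qquad\tau\le1 .
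\]
In the $n$-th component of the linear term, $g_{n+j}$ carries the weight factor
$q^{-j/5}$. Here $j=1,2$ for $\mathcal F_a$, $j=\pm1$ for $\mathcal F_b$, and
$j=-1,-2$ for $\mathcal F_c$. By \eqref{Fn} the linear term has norm at most
$C(a,b)q^{-1/10}$. We choose $\lambda_0$ so that this is at most $\frac12$.

For $n\ge3$ we have $F_n=N_n(g)+2N_n(v^0,V+g)$. On the unit ball, for all $n\ge1$,
both $F_n$ and its Lipschitz constant are at most
$C\gamma_n^{-2/5}(1+\gamma_nt)^{-3/2}$. By \eqref{conv}, the norm and the Lipschitz
constant of $\mathcal DF$ are at most $C\tau^{1/5}$. For small $\tau$ we obtain an
adapted fixed point, and hence a solution from $x$ on $[0,\tau\wedge\tau_1]$. Lemma
\ref{L-ext} extends it.

Finally choose $s$ with $f(s)\ne0$. Almost surely $v_n(s/\gamma_n)\to f(s)$, whereas
$v_n^0(s/\gamma_n)\to0$. So the two laws are mutually singular.
\end{proof}

\begin{remark}\label{R-need}
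Theorem \ref{T-all} does not hold for all parameters. Suppose $\alpha>1$ and
$0<a/c<\lambda^{-1-3\alpha}$. Let $u\in C([0,T];H^{-\alpha})$ be a solution from
$x\in H^{-1}$, let $v^0$ correspond to $u_x$, and put $g=v-v^0$. Then
$\mathcal W=\sum_n(a/c)^n\gamma_n|g_n|^2$ can be differentiated term by term, and
all the resulting series converge absolutely. The terms cubic in $g$ cancel,
because $a(a/c)^{-1}+b+c(a/c)=0$. The terms containing $v^0$ are absorbed by the
dissipation for large $n$, because $\sup_{t\le T}|v_n^0|\to0$. Thus
$\dot{\mathcal W}\le C\mathcal W$, and $u=u_x$.
\end{remark}

\end{document}
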